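\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{questions}{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\id}{\mathrm{id}}
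\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[Brauer's theorem for Hopf algebras]{Brauer's splitting field theorem for weakly group-theoretical Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weakly group-theoretical complex Hopf algebra $H$ is defined over a cyclotomic field, over which both $H$ and $H^*$ split. No semisimple Hopf algebra outside this class is known. If $d=\dim H$ and $n=4d^7$, one can take the field $\Q(\zeta_n)$, and the form admits a Hopf order over $\Z[\zeta_n,1/d]$. Over the maximal cyclotomic field the form becomes canonical: it is preserved by all Hopf algebra maps. We also construct split cyclotomic forms of all weakly group-theoretical fusion categories, of their module categories, and of their Drinfeld centers.
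\end{abstract}

\maketitle

\section*{Introduction}

The complex group algebra of a finite group has two basic arithmetic features. It is defined over $\Z$ and, by Brauer's splitting field theorem \cite[Theorem 15.16]{CR}, all its representations can be written over a cyclotomic field. An arbitrary complex semisimple Hopf algebra is defined over some number field, see \cite{ENO1}. However, this comes from a rigidity argument that gives no information on the field. \par\smallskip

Cuadra and Meir discovered that the first feature is lost in general. In \cite{CM1} they found semisimple Hopf algebras with no Hopf order over any number ring; see \cite{CM3,CCM,CM4} for later work. In \cite{CM2} they computed the structure constants of Nikshych's Hopf algebra $H_p$ from \cite{Ni}. These lie in $\Q(\zeta_p)$, and yet the resulting form has no Hopf order over a cyclotomic ring of integers. \par\smallskip

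This paper is about the second feature. Is a semisimple Hopf algebra defined, and split, over a cyclotomic field? Etingof, Nikshych, and Ostrik asked this in \cite{ENO1} for all fusion categories. Morrison and Snyder answered it negatively in \cite{MS}, but their examples have irrational dimensions and do not come from Hopf algebras. For group-theoretical categories a positive answer is easily deduced from Brauer's theorem. Beyond this case we only know of results for particular families, obtained by computing the structure constants as in \cite{TY} and \cite{CM2}. The general theory of forms of tensor categories is developed in \cite{EG2}. \par\smallskip

We give a positive answer for the class of weakly group-theoretical Hopf algebras, introduced in \cite{ENO2}. It contains all group-theoretical Hopf algebras, the Hopf algebras $H_p$, and all semisimple Hopf algebras whose dimension has at most two prime divisors. It is closed under duals, twists, tensor products, Hopf subalgebras, quotients, and Drinfeld doubles. Our main result is:

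\begin{theorem-intro}\label{thA}
Let $H$ be a weakly group-theoretical complex Hopf algebra of dimension $d$. Put $n=4d^7$. Then $H$ has a form over $\Q(\zeta_n)$ which is split as an algebra and as a coalgebra, and which admits a Hopf order over $\Z[\zeta_n,1/d]$.
\end{theorem-intro}

In particular, the absolute Galois group of $\Q$ permutes the isomorphism classes of these Hopf algebras through its quotient $(\Z/n\Z)^{\times}$. The examples in \cite{CM1} show that $1/d$ cannot be omitted. We do not settle the question for arbitrary semisimple Hopf algebras. By Theorem \ref{thA}, a counterexample would give a weakly integral fusion category that is not weakly group-theoretical. The existence of such a category is asked in \cite[Question 2]{ENO2}, and none is known. \par\smallskip

A Hopf algebra may have many forms over the maximal cyclotomic field $\Qab$. For a group algebra one of them is distinguished, namely the span of the group elements. The next result shows that this does not depend on having a basis of group-like elements.

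\begin{theorem-intro}\label{thB}
One can attach to every weakly group-theoretical complex Hopf algebra $H$ a split $\Qab$-form $H_{\cyc}\subset H$ in such a way that:
\begin{enumerate}
\item[(i)] Every Hopf algebra map $H'\to H$ sends $H'_{\cyc}$ into $H_{\cyc}$.
\item[(ii)] The construction commutes with tensor products, duals, and Drinfeld doubles.
\item[(iii)] Every finite-dimensional semisimple $H$-comodule algebra has a split form as an $H_{\cyc}$-comodule algebra.
\item[(iv)] Every $R$-matrix of $H$ lies in $H_{\cyc}\ot H_{\cyc}$, and every twist for $H$ is gauge equivalent to one lying there.
\end{enumerate}
\end{theorem-intro}

Both theorems come from a result on fusion categories, for which no fiber functor is needed:

\begin{theorem-intro}\label{thC}
Let $\cC$ be a weakly group-theoretical fusion category of Frobenius-Perron dimension $d$. Put $n=4d^7$. Then $\cC$ and all its module categories have split forms over $\Q(\zeta_n)$, with respect to which all module functors are defined over $\Q(\zeta_n)$. Moreover, every weakly group-theoretical braided fusion category has a split braided form over a cyclotomic field.
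\end{theorem-intro}

Let us explain the difficulty and our way around it. These categories are built by group extensions and Morita equivalences. The associativity constraint of an extension is found by trivializing a $4$-cocycle \cite{ENO3}. If the cocycle takes values in a cyclotomic field, trivializing it may require radicals, and these seldom generate an abelian extension of $\Q$. The same problem appears for module categories and for module functors. So we must show that only roots of unity and square roots of integers occur. \par\smallskip

A theorem of Natale \cite{Na} reduces us to a single extension $\cE=\bigoplus_{g\in G}\cE_g$ in which $\cE_1$ is pointed with abelian group $B$. Once the three degrees are fixed, the associativity constraint is an intertwiner between irreducible projective representations of an abelian group. We choose bases in which both representations are monomial. The intertwiner is then a finite Fourier transform multiplied by a scalar $c(g,h,k)$. The normalized Fourier matrix is cyclotomic and its determinant is a root of unity. Taking determinants in the pentagon, we find that the coboundary of $c$ consists of roots of unity, and then $c$ itself can be made to consist of roots of unity. We repeat this for module categories and module functors, and at the last stage we apply Brauer's theorem. The Fourier intertwiners are those of the Weil representation \cite{We}, and the use of determinants goes back to Vafa \cite{Va}. \par\smallskip

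Section \ref{prelim} contains the preliminaries and the reduction to $\cE$. Section \ref{twrep} deals with intertwiners. The associativity constraints are described in Section \ref{assoc} and the module functors in Section \ref{funct}. The three theorems are proved in Section \ref{forms}.

\section{Preliminaries}\label{prelim}

We write $\mu_n\subset\Co^{\times}$ for the group of $n$-th roots of unity and $\zeta_n$ for a generator. Hopf algebras are finite-dimensional. Our reference for fusion categories is \cite{EGNO}. They are taken over $\Co$ unless a subscript indicates another field. Module categories are left module categories, semisimple and with finitely many simple objects. We suppress associativity isomorphisms from the notation, and we fix a representative of each isomorphism class of simple objects. The category $\cE^{\op}$ is $\cE$ with the reversed tensor product.

\subsection{Forms and orders}\label{formsdef}
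Let $K\subset\Co$ be a subfield. A \emph{$K$-form} of a complex Hopf algebra $H$ is a $K$-subspace $H_K$, closed under the Hopf algebra operations, such that $H_K\ot_K\Co=H$. It is \emph{split} if $H_K$ and $H_K^*$ are products of matrix algebras over $K$. If $R$ is a Dedekind domain with field of fractions $K$, a \emph{Hopf order} over $R$ is a full $R$-lattice of $H_K$ closed under the Hopf algebra operations. \par\smallskip

Let $\cE$ be a fusion category. For simple objects we set
$$V(X_1,\ldots,X_k;W)=\Hom(X_1\ot\cdots\ot X_k,W).$$
A \emph{basis of $\cE$} is a choice of basis in every space $V(X,Y;Z)$. It gives two bases of $V(X,Y,Z;W)$, formed by the composites $u(v\ot1)$ and $u(1\ot v)$ of basis vectors. We call the transition matrix $F(X,Y,Z;W)$ an \emph{associativity matrix}. A basis of a module category $\cM$ is a choice of basis in every space $V(X,M;N)=\Hom(X\ot M,N)$. Together with a basis of $\cE$, it gives associativity matrices $F(X,Y,M;N)$. \par\smallskip

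If all these matrices have entries in $K$, they define \emph{split $K$-forms} $\cE_K$ and $\cM_K$. Their objects are families of finite-dimensional $K$-vector spaces indexed by the simple objects. The unit constraints require no separate treatment, see \cite[Definitions 2.1.1 and 7.1.1]{EGNO}. \par\smallskip

A linear functor $T:\cM\to\cN$ is determined by the spaces $\Hom(TM,N)$, with $M$ and $N$ simple. Given $\cE_K,\cM_K$, and $\cN_K$, a module functor $T$ is \emph{defined over $K$} if these spaces have $K$-structures for which its constraint $X\ot TM\to T(X\ot M)$ is rational. Morphisms of module functors are the solutions of a linear system, so they commute with extension of scalars. Hence, if all module functors are defined over $K$, then $\Fun_{\cE_K}(\cM_K,\cN_K)$ is a split $K$-form of $\Fun_{\cE}(\cM,\cN)$.

\subsection{Weakly group-theoretical categories}
A \emph{$G$-extension} of a fusion category $\cP$ is a fusion category faithfully graded by the finite group $G$, with trivial component $\cP$. A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to an iterated extension of $\Vect$. This class is closed under Deligne products and Drinfeld centers \cite[Proposition 4.1]{ENO2}. A semisimple Hopf algebra $H$ is weakly group-theoretical if $\Rep(H)$ is so. \par\smallskip

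Let $\Rep(G)$ be a maximal Tannakian subcategory of a braided fusion category. The de-equivariantization of its centralizer is called the \emph{core}, see \cite{DGNO}.

\begin{theorem}[Natale \cite{Na}]\label{core}
The core of a weakly group-theoretical braided fusion category is either pointed or the Deligne product of a pointed braided category and an Ising braided category.
\end{theorem}

We will use it in the following form:

\begin{proposition}\label{reduction}
Let $\cC$ be a weakly group-theoretical fusion category. Then $\cC\simeq\Fun_{\cE}(\cM,\cM)$, where $\cE$ is a $G$-extension of a pointed category whose group $B$ of simple objects is abelian, and $\cM$ is an indecomposable $\cE$-module category. Moreover, $\FPdim\cC=|B||G|$.
\end{proposition}

\begin{proof}
Take a maximal Tannakian subcategory $\Rep(G)$ of the center $\cZ(\cC)$. The core is non-degenerate and Witt equivalent to $\cZ(\cC)$. Therefore it is the center $\cZ(\cP)$ of some fusion category $\cP$ \cite[Propositions 5.4 and 5.8]{DMNO}. By \cite[Proposition 2.9]{ENO2}, this implies that $\cC$ is Morita equivalent to a $G$-extension $\cE$ of $\cP$. \par\smallskip

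All these categories are weakly integral, and we give them their positive spherical structures. The multiplicative central charge is $1$ for a center, an eighth root of unity for a pointed modular category, and a primitive sixteenth root of unity for an Ising category \cite[Section 6 and Appendix B]{DGNO}. So the Ising factor in Theorem \ref{core} cannot occur, and $\cZ(\cP)$ is pointed. Every simple object of $\cP$ is a summand of an object coming from $\cZ(\cP)$. Hence $\cP$ is pointed and its group is a quotient of an abelian group. Replacing $\cE$ by $\cE^{\op}$ if necessary, we get $\cC\simeq\Fun_{\cE}(\cM,\cM)$. The last assertion holds because Morita equivalence preserves the dimension.
\end{proof}

\subsection{Extensions}\label{ext}
\emph{In this subsection and in Sections \ref{assoc} and \ref{funct}, $\cE=\bigoplus_{g\in G}\cE_g$ is a $G$-extension of a pointed category $\cP$ with abelian group $B$. We put $q=|B|$ and $d=q|G|$.} \par\smallskip

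For $a,b\in B$ and $X$ simple, $aXb$ denotes the representative of $a\ot X\ot b$. The group $B$ permutes the simple objects of $\cE_g$ transitively from either side. By \cite[Theorem 6.1]{ENO3}, each $\cE_g$ is an invertible $\cP$-bimodule category, and the tensor product induces equivalences
\begin{equation}\label{inv1}
\cE_g\boxtimes_{\cP}\cE_h\simeq\cE_{gh}.
\end{equation}
Let $\cM$ be an $\cE$-module category. Applying $-\boxtimes_{\cE}\cM$ to $\cE_g\boxtimes_{\cP}\cE\simeq\cE$, we see that the action induces an equivalence $\cE_g\boxtimes_{\cP}\cM\simeq\cM$. Write $\cM=\bigoplus_{x\in\Omega}\cM_x$, where $\Omega$ is the set of $B$-orbits of simple objects. Then $G$ acts on $\Omega$ and
\begin{equation}\label{inv2}
\cE_g\boxtimes_{\cP}\cM_x\simeq\cM_{gx}.
\end{equation}

\section{Twisted representations and their intertwiners}\label{twrep}

Let $E$ be a finite group acting on a finite set $\Sigma$. By a cochain we mean a cochain of $E$ with coefficients in the module of functions $\Sigma\to\Co^{\times}$. The coboundary is denoted by $\partial$.

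\begin{lemma}\label{cochain}
Let $c$ be a cochain of positive degree such that $\partial c$ takes values in $\mu_m$. Then there is a cochain $b$ such that $c\,\partial b$ takes values in $\mu_{m|E|}$.
\end{lemma}

\begin{proof}
The cochain $c^m$ is a cocycle, and $|E|$ annihilates the cohomology. Hence $c^{m|E|}=\partial b_0$ for some $b_0$. Choose $b$ with $b^{m|E|}=b_0^{-1}$.
\end{proof}

A \emph{twisted representation} of $E$ over $\Sigma$ is a finite-dimensional graded vector space $V=\bigoplus_{x\in\Sigma}V_x$ together with linear automorphisms $\pi(e)$, for $e\in E$, such that
$$\pi(e)V_x=V_{ex}\qquad\textrm{and}\qquad\pi(e')\pi(e)=\alpha(e',e,x)\,\pi(e'e)\ \textrm{ on }V_x.$$
The scalars $\alpha(e',e,x)$ form the \emph{multiplier}. An \emph{intertwiner} is a graded linear map commuting with the operators $\pi(e)$. We call $V$ \emph{irreducible} if it is non-zero and its self-intertwiners are scalar. A homogeneous basis is \emph{$m$-monomial} if each $\pi(e)$ maps each basis vector to a $\mu_m$-multiple of a basis vector.

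\begin{lemma}\label{bases}
Let $V$ be a twisted representation whose multiplier takes values in $\mu_m$. Put $m'=m\exp E$.
\begin{enumerate}
\item[(i)] There is a homogeneous basis in which all $\pi(e)$ have entries in $\Q(\zeta_{m'})$.
\item[(ii)] If $E$ is abelian, there is an $m'$-monomial basis.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is the orbit of a point $x$, with stabilizer $E_x$. A basis of $V_x$ is carried to the other components by coset representatives of $E_x$. So it suffices to treat $V_x$. The operators $\zeta\pi(e)$ on $V_x$, with $\zeta\in\mu_m$ and $e\in E_x$, form a finite group $\Gamma$ of exponent dividing $m'$. Part (i) is Brauer's theorem for $\Gamma$. If $E$ is abelian, then $\Gamma$ is nilpotent. Its irreducible representations are then induced from linear characters of subgroups, and this gives (ii).
\end{proof}

\begin{remark}\label{lattices}
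Fix a $2$-cocycle $\alpha$ with values in $\mu_m$. Let $R\subset\Co$ be a Dedekind domain containing $\zeta_{m'}$ and $1/|E|$. Twisted representations with multiplier $\alpha$ on finitely generated projective $R$-modules are the lattices over a twisted groupoid algebra. This algebra is separable by Maschke's argument, so it is a maximal order. It splits over the field of fractions by Lemma \ref{bases}(i). Choose a stable graded lattice $L_i$ in each irreducible representation over that field. The algebra is then $\prod_i\End_R(L_i)$, and every lattice over it is isomorphic to $\bigoplus_i\Lambda_i\ot_RL_i$ for some projective $R$-modules $\Lambda_i$.
\end{remark}

The following computation controls all the radicals that appear in this paper.

\begin{proposition}\label{fourier}
Assume that $E$ is abelian. Let $V$ and $V'$ be isomorphic irreducible twisted representations, endowed with $m$-monomial bases. Then there are an isomorphism $U:V\to V'$ and a divisor $s$ of $|E|$ such that:
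\begin{enumerate}
\item[(i)] Every non-zero entry of the matrix of $U$ belongs to $s^{-1/2}\mu_m$.
\item[(ii)] The determinant of each component $U_x:V_x\to V'_x$ is a root of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $E$ permutes the lines spanned by the basis vectors of $V$. The projection onto the span of an orbit is an intertwiner, so there is only one orbit. As $E$ is abelian, all these lines have the same stabilizer $L$. Define $L'$ likewise for $V'$. \par\smallskip

Let $U_0:V\to V'$ be an isomorphism. The group $E$ also permutes the positions in its matrix, and the entries along an orbit differ by factors in $\mu_m$. If we keep the entries in one orbit and replace the others by zero, we obtain an intertwiner. By irreducibility, $U_0$ is supported on a single orbit. After rescaling, all its non-zero entries lie in $\mu_m$. \par\smallskip

Pick a non-zero entry, in the column of the basis vector $v\in V_x$ and in the row of $v'\in V'_x$. Label the columns by $E/L$ and the rows by $E/L'$ accordingly. The support of $U_0$ is $\{(eL',eL):e\in E\}$. Hence $U_0$ is a direct sum of blocks indexed by $E/LL'$, each of them contained in one homogeneous component. The block through our entry has its rows indexed by $L/(L\cap L')$ and its columns by $L'/(L\cap L')$. As $U_0$ is invertible, this block is invertible, and both groups have the same order $s$. \par\smallskip

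Both $L$ and $L'$ fix $x$. For $e,e'\in E_x$ we have $\pi(e)\pi(e')=\beta(e,e')\pi(e')\pi(e)$ on $V_x$ and on $V'_x$, where $\beta$ is a bicharacter of $E_x$. It is trivial on $L\times L$ and on $L'\times L'$, because of the common eigenvectors $v$ and $v'$. So it induces a pairing between $L/(L\cap L')$ and $L'/(L\cap L')$. Let $\xi$ be the coordinate functional of $v'$. For $l\in L$ and $l'\in L'$, write $\pi(l)v=\chi(l)v$ and $\xi\pi(l')=\chi'(l')\xi$, with $\chi(l),\chi'(l')\in\mu_m$. Up to multiplying rows and columns by elements of $\mu_m$, the entries of our block are
$$\xi\big(\pi(l)U_0\pi(l')v\big)=\beta(l,l')\,\xi\big(\pi(l')U_0\pi(l)v\big)=\beta(l,l')\chi(l)\chi'(l')\,\xi(U_0v).$$
After a further rescaling of this kind, the block is the matrix $A=(\beta(l,l'))$. Since $A$ is invertible, the pairing is perfect. By the orthogonality relations, $AA^{T}$ is $s$ times a permutation matrix. Therefore $\det(s^{-1/2}A)^2=\pm1$. This applies to every block, with the same $s$, and we take $U=s^{-1/2}U_0$.
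\end{proof}

\section{An explicit description of the associativity constraints}\label{assoc}

We return to the setting of Subsection \ref{ext}. The letter $n$ will denote a multiple of $4q$, and $R_n=\Z[\zeta_n,1/d]$. By the theory of quadratic Gauss sums, $R_n$ contains $s^{-1/2}$ whenever $s$ divides a power of $q$. \par\smallskip

We call a square matrix \emph{$n$-unimodular} if its entries lie in $R_n$ and its determinant is a root of unity. This property is preserved by products, inverses, direct sums, Kronecker products, and permutations of rows or columns. As $n$ is even, the roots of unity in $\Q(\zeta_n)$ are those in $\mu_n$. Comparing entries and determinants of non-empty matrices, we get:
\begin{equation}\label{scalar}
\textrm{if $U$ and $cU$ are $n$-unimodular, with $c\in\Co^{\times}$, then $c\in\mu_n$.}
\end{equation}

\begin{definition}
A basis of $\cE$ is \emph{normal of level $n$} if:
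\begin{enumerate}
\item[(1)] All the matrices $F(X,Y,Z;W)$ are $n$-unimodular.
\item[(2)] If one of $X,Y,Z$ belongs to $B$, then $F(X,Y,Z;W)$ is a monomial matrix with non-zero entries in $\mu_n$.
\end{enumerate}
Given such a basis, a basis of a module category is \emph{normal of level $n$} if the matrices $F(X,Y,M;N)$ satisfy (1), and satisfy (2) when $X$ or $Y$ belongs to $B$.
\end{definition}

The level can always be replaced by a multiple. The aim of this section is to prove:

\begin{theorem}\label{normal}
\begin{enumerate}
\item[(i)] The category $\cE$ has a normal basis of level $4d^4$.
\item[(ii)] Fix any normal basis of $\cE$, of level $n$. Then every $\cE$-module category has a normal basis of level $nd^2$.
\end{enumerate}
\end{theorem}

\subsection{The action of $B$ on the spaces of morphisms}\label{action}
A \emph{frame} of $\cE$ is a choice of isomorphisms
$$m_{a,b}:a\ot b\to ab,\qquad t^X_{a,b}:X'\ot b\to a\ot X,\quad\textrm{where } X'=aXb^{-1},$$
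for all $a,b\in B$ and all simple $X$. It determines scalars $\omega$ and $\kappa_X$ through
\begin{align*}
m_{ab,c}(m_{a,b}\ot1)&=\omega(a,b,c)\,m_{a,bc}(1\ot m_{b,c}),\\
(m_{a',a}\ot1)(1\ot t^X_{a,b})(t^{X'}_{a',b'}\ot1)&=\kappa_X\big((a',b'),(a,b)\big)\,t^X_{a'a,b'b}(1\ot m_{b',b}).
\end{align*}
Here $\omega$ is a $3$-cocycle of $B$, and $\kappa$ is a $2$-cochain for the action of $B\times B$ on the simple objects. Composing three of the maps $t$ in two ways shows that $\partial\kappa$ is a quotient of two values of $\omega$. Rescaling the maps $m$ changes $\omega$ by an arbitrary coboundary. Rescaling the maps $t$ does the same to $\kappa$. \par\smallskip

A frame of a module category $\cM$ is a choice of isomorphisms $t^M_a:aM\to a\ot M$. It determines a $2$-cochain $\kappa_M$ of $B$ by the second formula with $b$ and $b'$ erased. Its coboundary is $\omega^{\pm1}$. \par\smallskip

Let $V(g_1,\ldots,g_k)$ be the direct sum of the spaces $V(X_1,\ldots,X_k;W)$, with $X_i\in\cE_{g_i}$ and $W\in\cE_{g_1\cdots g_k}$. It is graded by the tuples $(X_1,\ldots,X_k,W)$. For $\mathbf a=(a_0,\ldots,a_k)\in B^{k+1}$ set $X_i'=a_{i-1}X_ia_i^{-1}$ and $W'=a_0Wa_k^{-1}$. Applying the maps $t^{X_i}_{a_{i-1},a_i}$ from right to left, we get an isomorphism
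$$\tau:X_1'\ot\cdots\ot X_k'\ot a_k\to a_0\ot X_1\ot\cdots\ot X_k.$$
For $v\in V(X_1,\ldots,X_k;W)$ we define $\pi(\mathbf a)v\in V(X_1',\ldots,X_k';W')$ by
\begin{equation}\label{pi}
t^W_{a_0,a_k}\big(\pi(\mathbf a)v\ot1\big)=(1\ot v)\,\tau.
\end{equation}
The same definition applies when $X_k$ and $W$ belong to $\cM$, provided that we erase $a_k$. Letting $X_k$ run over the simple objects of $\cM_x$, we get a space $V(g_1,\ldots,g_{k-1},x)$ with operators indexed by $B^k$.

\begin{lemma}\label{irred}
\begin{enumerate}
\item[(i)] These spaces are irreducible twisted representations, with multiplier $\kappa_{X_1}\cdots\kappa_{X_k}\kappa_W^{-1}$.
\item[(ii)] If the bases of the spaces $V(g,h)$ and $V(g,x)$ are $m$-monomial, then so are the two resulting bases of $V(g,h,k)$ and of $V(g,h,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula for the multiplier follows by applying \eqref{pi} twice and using the definition of $\kappa$ once for each $X_i$ and once for $W$. \par\smallskip

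A graded endomorphism of $V(g_1,\ldots,g_k)$ has the form $v\mapsto v\eta$, where $\eta$ is a natural endomorphism of the functor $\ot:\cE_{g_1}\times\cdots\times\cE_{g_k}\to\cE_{g_1\cdots g_k}$. It commutes with $\pi(\mathbf a)$ if and only if $\tau(\eta\ot1)=(1\ot\eta)\tau$. Suppose that only the entry $a_i$ is non-trivial. For $0<i<k$, this equation says that $\eta$ is balanced between the factors $i$ and $i+1$. For $i=0$ and $i=k$, it says that $\eta$ commutes with the two outer actions of $\cP$. An intertwiner is thus an endomorphism of the bimodule functor
$$\cE_{g_1}\boxtimes_{\cP}\cdots\boxtimes_{\cP}\cE_{g_k}\to\cE_{g_1\cdots g_k}.$$
This functor is an equivalence by \eqref{inv1}. Its target is indecomposable, so $\eta$ is a scalar. For a module category we use \eqref{inv2} in the same way. \par\smallskip

(ii) From \eqref{pi} we obtain
\begin{align*}
\pi(a_0,a_1,a_2,a_3)\big(u(v\ot1)\big)&=\big(\pi(a_0,a_2,a_3)u\big)\big(\pi(a_0,a_1,a_2)v\ot1\big),\\
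\pi(a_0,a_1,a_2,a_3)\big(u(1\ot v)\big)&=\big(\pi(a_0,a_1,a_3)u\big)\big(1\ot\pi(a_1,a_2,a_3)v\big).
\end{align*}
For a module category the same formulas hold with $a_3$ erased.
\end{proof}

We next relate frames and normal bases. Denote the basis vectors $a\ot X\to aX$ and $X\ot b\to Xb$ by $\lambda$ and $\rho$ respectively. The \emph{frame attached to a basis} consists of the basis vectors $m_{a,b}$, the maps $t^X_{a,b}=\lambda^{-1}\rho$, and, for a module category, the maps $t^M_a=\lambda^{-1}$.

\begin{lemma}\label{frames}
The following statements hold for $\cE$ and for its module categories.
\begin{enumerate}
\item[(i)] For the frame attached to a normal basis of level $n$, the cochains $\omega$ and $\kappa$ take values in $\mu_n$, and the basis is $n$-monomial.
\item[(ii)] Suppose that a basis is $n$-monomial for some frame and that its associativity matrices are $n$-unimodular. Then it is normal of level $n$.
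\end{enumerate}
\end{lemma}

\begin{proof}
Work with the frame attached to the basis. The values of $\omega$ and $\kappa$ are products of associativity matrices of size one and their inverses. For $v\in V(X,Y;Z)$, the vector $v'=\pi(a_0,a_1,a_2)v$ is obtained by solving successively
$$\lambda(1\ot v)=v_1(\lambda\ot1),\qquad v_1(\rho\ot1)=v_2(1\ot\lambda),\qquad v_2(1\ot\rho)=\rho(v'\ot1).$$
Up to inversion, the matrices of these three steps are the associativity matrices of the triples $(a_0,X,Y)$, $(X',a_1,Y)$, and $(X',Y',a_2)$. For a module category only the first two steps occur. This proves (i). \par\smallskip

Take now all but one of the $a_i$ to be trivial. We see that each matrix in condition (2), or its inverse, is a scalar multiple of a homogeneous block of some $\pi(\mathbf a)$. This remains true for any other frame, because an isomorphism between simple objects is unique up to a scalar. So (ii) follows from \eqref{scalar}.
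\end{proof}

\subsection{Proof of Theorem \ref{normal}}
(i) By Lemma \ref{cochain}, we can choose the maps $m$ so that $\omega$ takes values in $\mu_q$, and then the maps $t$ so that $\kappa$ takes values in $\mu_{q^3}$. By Lemma \ref{bases}(ii), each $V(g,h)$ has a $q^4$-monomial basis. Together they form a basis of $\cE$. \par\smallskip

Put $n_0=4q^4$. By Lemma \ref{irred}, $V(g,h,k)$ is irreducible and carries two $q^4$-monomial bases. We apply Proposition \ref{fourier} to these. The identity map must be a multiple of the isomorphism found there. So there is a scalar $c(g,h,k)$ such that
\begin{equation}\label{FcU}
F(X,Y,Z;W)=c(g,h,k)\,U(X,Y,Z;W)
\end{equation}
for all simple $X\in\cE_g$, $Y\in\cE_h$, $Z\in\cE_k$, and $W\in\cE_{ghk}$, where the matrices $U(X,Y,Z;W)$ are $n_0$-unimodular. Notice that the scalar depends only on the degrees. \par\smallskip

Consider the pentagon identity on a non-zero space $V(X_1,X_2,X_3,X_4;W)$, with degrees $g,h,k,l$. Each of its five transition matrices is, up to permutations, a direct sum of associativity matrices that all have the same three degrees. By \eqref{FcU}, it is a value of $c$ times an $n_0$-unimodular matrix. The five values combine to $\partial c(g,h,k,l)$. Hence $\partial c(g,h,k,l)$ times an $n_0$-unimodular matrix is the identity. By \eqref{scalar}, $\partial c$ takes values in $\mu_{n_0}$. \par\smallskip

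Multiply now the whole basis of $V(g,h)$ by a scalar $b(g,h)$. The basis remains monomial, and $c$ is multiplied by $(\partial b)^{\pm1}$. By Lemma \ref{cochain}, we can arrange that $c$ takes values in $\mu_{n_0|G|}$. Lemma \ref{frames}(ii) shows that the new basis is normal of level $4q^4|G|$. This number divides $4d^4$. \par\medskip

(ii) Give $\cE$ the frame attached to its normal basis, so that Lemma \ref{frames}(i) applies. By Lemma \ref{cochain}, the module category $\cM$ has a frame for which $\kappa_M$ takes values in $\mu_{nq}$. By Lemma \ref{bases}(ii), each $V(g,x)$ has an $nq^2$-monomial basis. Proposition \ref{fourier}, applied to $V(g,h,x)$, gives
$$F(X,Y,M;N)=c(g,h,x)\,U(X,Y,M;N)\qquad(X\in\cE_g,\ Y\in\cE_h,\ M\in\cM_x),$$
with $nq^2$-unimodular matrices $U(X,Y,M;N)$. In the pentagon of $\cM$, one transition matrix comes from $\cE$ and is already $n$-unimodular. The other four contribute the scalar
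$$\frac{c(h,k,x)\,c(g,hk,x)}{c(gh,k,x)\,c(g,h,kx)}.$$
By \eqref{scalar}, it lies in $\mu_{nq^2}$. This scalar is the coboundary of $c$, viewed as a $2$-cochain for the action of $G$ on $\Omega$. Rescaling the bases of the spaces $V(g,x)$ and using Lemma \ref{cochain}, we make $c$ take values in $\mu_{nq^2|G|}$. As $nq^2|G|$ divides $nd^2$, Lemma \ref{frames}(ii) finishes the proof. \qed

\begin{remark}
In the basis constructed in (i), every non-zero entry of an associativity matrix is a root of unity divided by the square root of an integer. The formulas of Tambara and Yamagami \cite{TY} are the simplest instance.
\end{remark}

\subsection{Products and the regular bimodule}
In Theorem \ref{normal}(ii) the basis of $\cE$ is prescribed. This will allow us to use the following bases.

\begin{lemma}\label{products}
\begin{enumerate}
\item[(i)] Normal bases of $\cE$ and $\cE'$ induce normal bases of $\cE^{\op}$ and $\cE\boxtimes\cE'$. Normal bases of module categories $\cM$ and $\cM'$ induce one of $\cM\boxtimes\cM'$.
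\item[(ii)] A normal basis of $\cE$ induces a normal basis of $\cE$ as a module category over $\cE\boxtimes\cE^{\op}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the new associativity matrices are inverses or Kronecker products of the old ones. For (ii), give $\Hom(X\ot M\ot Y,N)$ the basis corresponding to the bracketing $(XM)Y$. The associativity matrix for $X\boxtimes Y$, $X'\boxtimes Y'$, and $M$ is the composite of the three moves
$$((XX')M)(Y'Y)\to(((XX')M)Y')Y\to((X(X'M))Y')Y\to(X((X'M)Y'))Y.$$
So it is unimodular. If $X,Y\in B$, or if $X',Y'\in B$, then each move rebrackets three factors of which one belongs to $B$. So the matrix is monomial in these cases.
\end{proof}

\section{Module functors}\label{funct}

Let $\cM$ and $\cN$ be $\cE$-module categories. Assume that $\cE$, $\cM$, and $\cN$ have normal bases of level $n$, and give them the attached frames. Put $K=\Q(\zeta_{nd})$ and $R=R_{nd}$. The bases define forms of the three categories over $R$, whose objects are families of finitely generated projective $R$-modules. An \emph{integral} module functor is a module functor between these forms. Thus it is a module functor $T$ over $K$ with $R$-lattices in the spaces $\Hom(TM,N)$, such that its constraint is an isomorphism of lattices.

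\begin{theorem}\label{functors}
\begin{enumerate}
\item[(i)] Every $\cE$-module functor $\cM\to\cN$ is defined over $K$.
\item[(ii)] The simple module functors have integral forms $S_1,\ldots,S_r$ such that every integral module functor is isomorphic to $\bigoplus_i\Lambda_i\ot_RS_i$, for some projective $R$-modules $\Lambda_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We follow the Clifford theory of \cite{Ga} and \cite{MM}, which describes $\cE$-module functors as $G$-equivariant $\cP$-module functors. The new point is the normalization of the cocycle in Step 3. \par\medskip

\emph{Step 1. Module functors over $\cP$.} Let $T:\cM\to\cN$ be a $\cP$-module functor, with constraint $\gamma:a\ot TM\to T(a\ot M)$. On $V(T)=\bigoplus_{M,N}\Hom(TM,N)$ we define operators by
$$t^N_a\big(\pi(a)v\big)=(1\ot v)\,\gamma^{-1}\,T(t^M_a).$$
The axiom for $\gamma$ says precisely that $V(T)$ is a twisted representation of $B$ with multiplier $\kappa_M\kappa_N^{-1}$. Morphisms of functors correspond contravariantly to intertwiners. The multiplier takes values in $\mu_n$ by Lemma \ref{frames}(i). Let $\Sigma$ be a set of representatives of the simple $\cP$-module functors. For each $\Phi\in\Sigma$, fix an $nq$-monomial basis of $V(\Phi)$. This makes $\Phi$ an integral $\cP$-module functor. \par\medskip

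\emph{Step 2. The action of $G$ on $\Sigma$.} Fix $g\in G$. A $\cP$-module functor $T$ gives two balanced $\cP$-module functors $\cE_g\times\cM\to\cN$, namely
$$T'(X,M)=X\ot TM\qquad\textrm{and}\qquad T''(X,M)=T(X\ot M).$$
By \eqref{inv2} and the invertibility of $\cE_g$, both $T\mapsto T'$ and $T\mapsto T''$ are equivalences from $\Fun_{\cP}(\cM,\cN)$ to $\Fun_{\cP}(\cE_g\boxtimes_{\cP}\cM,\cN)$. So for each $\Phi\in\Sigma$ there is a unique $g\Phi\in\Sigma$ such that $\Phi'\simeq(g\Phi)''$, and these two functors are simple. \par\smallskip

For a balanced module functor $\Psi:\cE_g\times\cM\to\cN$, the frames provide isomorphisms
\begin{multline*}
\tau:\Psi(a_0Xa_1^{-1},a_1M)\simeq\Psi(a_0Xa_1^{-1},a_1\ot M)\simeq\Psi(a_0Xa_1^{-1}\ot a_1,M)\\
\simeq\Psi(a_0\ot X,M)\simeq a_0\ot\Psi(X,M).
\end{multline*}
Formula \eqref{pi} then makes $V(\Psi)=\bigoplus_{X,M,N}\Hom(\Psi(X,M),N)$ into a twisted representation of $B^2$. As in Lemma \ref{irred}, intertwiners correspond to morphisms of balanced module functors. \par\smallskip

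The space $V(\Phi')$ has a basis of vectors $u(1\ot v)$, where $u$ is a basis vector of $\cN$ and $v$ is one of $V(\Phi)$. The space $V(\Phi'')$ has a basis of vectors $v\,\Phi(u)$, where now $u$ is a basis vector of $\cM$. Both bases are $nq$-monomial, since
\begin{align*}
\pi(a_0,a_1)\big(u(1\ot v)\big)&=\big(\pi(a_0,a_1)u\big)\big(1\ot\pi(a_1)v\big),\\
\pi(a_0,a_1)\big(v\,\Phi(u)\big)&=\big(\pi(a_0)v\big)\,\Phi\big(\pi(a_0,a_1)u\big).
\end{align*}
Proposition \ref{fourier} therefore gives an isomorphism of balanced module functors
$$U_{g,\Phi}:X\ot\Phi M\to(g\Phi)(X\ot M)\qquad(X\in\cE_g)$$
whose matrix on each homogeneous component is $nq$-unimodular. For $g=1$ we take the constraint of $\Phi$, which has this property by Step 1. \par\medskip

\emph{Step 3. The cocycle.} Let $X\in\cE_g$ and $Y\in\cE_h$. The composite
$$U_{g,h\Phi}\,(1\ot U_{h,\Phi}):X\ot Y\ot\Phi M\to\big(g(h\Phi)\big)(X\ot Y\ot M)$$
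is compatible with the left action of $\cP$ and with both balancings. By \eqref{inv1}, it descends to $\cE_{gh}\times\cM$. Hence $g(h\Phi)=(gh)\Phi$, and there is a scalar $\alpha(g,h,\Phi)$ such that
\begin{equation}\label{alpha}
U_{gh,\Phi}=\alpha(g,h,\Phi)\,U_{g,h\Phi}\,(1\ot U_{h,\Phi}).
\end{equation}
Associativity of composition shows that $\alpha$ is a $2$-cocycle. \par\smallskip

Apply $\Hom(-,N)$ to \eqref{alpha}, with $X,Y,M,N$ simple and chosen so that the spaces are non-zero. The map $U_{gh,\Phi}$ is $nq$-unimodular in the bases where $X$ and $Y$ are multiplied first. The maps $U_{g,h\Phi}$ and $1\ot U_{h,\Phi}$ are $nq$-unimodular in the bases where $Y$ and $X$ act one after the other. The changes of basis are direct sums of associativity matrices of $\cM$ and $\cN$, so they are $n$-unimodular. By \eqref{scalar}, $\alpha$ takes values in $\mu_{nq}$. \par\medskip

\emph{Step 4. Conclusion.} Let $T$ be an $\cE$-module functor. As a $\cP$-module functor, $T=\bigoplus_{\Phi\in\Sigma}\Lambda_{\Phi}\ot\Phi$ for some vector spaces $\Lambda_{\Phi}$. The part of degree $g$ of its constraint is an isomorphism $T'\to T''$. By Step 2, it can be written uniquely as
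$$\bigoplus_{\Phi}\sigma_{g,\Phi}\ot U_{g,\Phi},\qquad\textrm{with isomorphisms }\ \sigma_{g,\Phi}:\Lambda_{\Phi}\to\Lambda_{g\Phi}.$$
By \eqref{alpha}, the axiom of a module functor becomes $\sigma_{g,h\Phi}\,\sigma_{h,\Phi}=\alpha(g,h,\Phi)\,\sigma_{gh,\Phi}$. This identifies $\Fun_{\cE}(\cM,\cN)$ with the category of twisted representations of $G$ over $\Sigma$ with multiplier $\alpha$. Since $nq|G|=nd$, Lemma \ref{bases}(i) provides bases of the spaces $\Lambda_{\Phi}$ in which all the maps $\sigma_{g,\Phi}$ have entries in $K$. This proves (i). \par\smallskip

If $T$ is integral, Remark \ref{lattices}, applied to $B$, shows that the decomposition $T=\bigoplus_{\Phi}\Lambda_{\Phi}\ot\Phi$ holds over $R$. The maps $U_{g,\Phi}$ are invertible over $R$. So the constraint of $T$ is an isomorphism of lattices if and only if all the $\sigma_{g,\Phi}$ are. The above identification is thus valid over $R$, and (ii) follows from Remark \ref{lattices} applied to $G$.
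\end{proof}

\section{Cyclotomic forms}\label{forms}

\subsection{Fusion categories}

\begin{proof}[Proof of Theorem \ref{thC}]
Write $\cC\simeq\Fun_{\cE}(\cM,\cM)$ as in Proposition \ref{reduction}. By Theorem \ref{normal}, $\cE$ has a normal basis of level $4d^4$, and each of its module categories has one of level $4d^6$. Fix such bases. By Theorem \ref{functors}, all $\cE$-module functors are defined over $K=\Q(\zeta_n)$, where $n=4d^7$. As observed in Subsection \ref{formsdef},
$$\cC_K=\Fun_{\cE_K}(\cM_K,\cM_K)$$
is then a split form of $\cC$. \par\smallskip

By Morita theory \cite[Section 7.12]{EGNO}, every $\cC$-module category is equivalent to $\Fun_{\cE}(\cN,\cM)$ for some $\cN$. It has the split form $\Fun_{\cE_K}(\cN_K,\cM_K)$. Moreover, every $\cC$-module functor $\Fun_{\cE}(\cN,\cM)\to\Fun_{\cE}(\cN',\cM)$ is isomorphic to composition with an $\cE$-module functor $\cN'\to\cN$. So it is defined over $K$. \par\smallskip

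The center of $\cE$ is the category of module endofunctors of $\cE$ over $\cE\boxtimes\cE^{\op}$, and the same is true for its forms. By Lemma \ref{products} and Theorem \ref{functors}, there is a cyclotomic field $L$ such that $\cZ(\cE_L)$ is a split braided form of $\cZ(\cE)$. Up to reversing the braiding, $\cZ(\cE)$ is equivalent to $\cZ(\cC)$. If $\cC$ is braided, it is a full braided subcategory of $\cZ(\cC)$, and it inherits a split braided form over $L$.
\end{proof}

\subsection{The Hopf order}
Let $H$ be a weakly group-theoretical Hopf algebra. The forgetful functor makes $\Vect$ into a module category over $\Rep(H)$. A \emph{presentation} of $H$ consists of a category $\cE$ as in Subsection \ref{ext}, two module categories $\cM$ and $\cN$, normal bases of all three, and compatible equivalences
$$\Rep(H)\simeq\Fun_{\cE}(\cM,\cM),\qquad\Vect\simeq\Fun_{\cE}(\cN,\cM).$$
We have just seen that $H$ has a presentation of level $4d^6$, where $d=\dim H$. \par\smallskip

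Take a presentation of level $m$ and a field $K$ containing $\zeta_{md}$. The category $\Fun_{\cE_K}(\cN_K,\cM_K)$ has a single simple object $S$, and $\End(S)=K$. For $X\in\cC_K$ we have $X\circ S\simeq\theta_K(X)\ot S$, where $\theta_K(X)=\Hom(S,X\circ S)$. Thus $\theta_K$ is a fiber functor on $\cC_K$, which becomes the forgetful functor over $\Co$. By Tannaka reconstruction, $H_K=\End(\theta_K)$ is a $K$-form of $H$.

\begin{proof}[Proof of Theorem \ref{thA}]
Use a presentation of level $4d^6$. Let $K=\Q(\zeta_n)$ and $R=\Z[\zeta_n,1/d]$. The algebra $H_K$ is split because $\cC_K$ is so. The $H$-comodules are the module endofunctors of $\Vect$ \cite[Example 7.12.26]{EGNO}. They are all defined over $K$ by the proof of Theorem \ref{thC}. Hence $H_K^*$ is split too. \par\smallskip

Let $X_1,\ldots,X_r$ be the simple objects of $\cC_K$. Give them and $S$ integral forms as in Theorem \ref{functors}(ii). Composites of integral functors are integral. So for every integral $X$ we have $X\circ S\simeq\theta_R(X)\ot_RS$, where $\theta_R(X)$ is the lattice of integral morphisms $S\to X\circ S$. It follows that the tensor structure of $\theta_K$ restricts to isomorphisms $\theta_R(X)\ot_R\theta_R(Y)\simeq\theta_R(X\circ Y)$. Consider the algebra order
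$$H_R=\prod_{i=1}^r\End_R\big(\theta_R(X_i)\big)\subset H_K.$$
By Theorem \ref{functors}(ii), $X_i\circ X_j\simeq\bigoplus_k\Lambda_{ij}^k\ot_RX_k$ as integral functors. Therefore $\Delta(H_R)$ preserves each lattice $\theta_R(X_i)\ot_R\theta_R(X_j)$. This means that $\Delta(H_R)\subseteq H_R\ot_RH_R$. The counit is the projection onto the factor of the unit object, so $\varepsilon(H_R)\subseteq R$. Finally, $H$ is involutory and has finite exponent \cite{EG1}. Its antipode is thus a convolution power of the identity map, and it preserves $H_R$.
\end{proof}

\subsection{The canonical form}
\emph{From now on $K=\Qab$.} We call a $K$-form of $H$ \emph{normal} if it arises from a presentation. Normal forms are split by the argument just given. By Lemma \ref{products}(i), the tensor product of normal forms of $H$ and $H'$ is a normal form of $H\ot H'$.

\begin{proposition}\label{comod}
Let $H_K$ be a normal form of $H$. Let $A$ be a finite-dimensional semisimple left $H$-comodule algebra, with coaction $\delta$. Then $A$ has a $K$-form $A_K$ which is a product of matrix algebras over $K$ and satisfies $\delta(A_K)\subseteq H_K\ot_KA_K$.
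\end{proposition}

\begin{proof}
The category of $A$-modules is a module category over $\Rep(H)$. Its forgetful functor $T$ to $\Vect$ is a module functor, and $A=\End(T)$. The coaction is the map $\End(T)\to\End(T(-\ot-))\simeq H\ot A$ given by the constraint of $T$. By Theorems \ref{normal}(ii) and \ref{functors}, used as in the proof of Theorem \ref{thC}, this module category has a split form over $\cC_K$, and $T$ has a form $T_K$ with values in $\Fun_{\cE_K}(\cN_K,\cM_K)$. Take $A_K=\End(T_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $f:H'\to H$ be a map of weakly group-theoretical Hopf algebras. Let $H_K$ be any normal form of $H$, and let $J_K$ be any normal form of the co-opposite Hopf algebra $(H')^{\cop}$. We claim that $f(J_K)\subseteq H_K$. The algebra $A=H'$ is a left comodule algebra over $H\ot(H')^{\cop}$, with coaction
$$\delta(a)=f(a_{(1)})\ot a_{(3)}\ot a_{(2)}.$$
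Apply Proposition \ref{comod} to the normal form $H_K\ot_KJ_K$. The resulting algebra $A_K$ is split, so the character $\varepsilon$ of $A$ maps $A_K$ into $K$. Now,
$$(\varepsilon\ot\id\ot\varepsilon)\delta=\id\qquad\textrm{and}\qquad(\id\ot\varepsilon\ot\varepsilon)\delta=f.$$
The first identity gives $A_K\subseteq J_K$, and hence $A_K=J_K$ by dimensions. The second gives $f(J_K)\subseteq H_K$, as claimed. \par\smallskip

Take first $f=\id$. We find that every normal form of $H$ coincides with every normal form of $H^{\cop}$. So $H$ has exactly one normal form, which we denote by $H_{\cyc}$, and it is also that of $H^{\cop}$. The claim for a general $f$ is now statement (i). The antipode is an isomorphism $H^{\op}\to H^{\cop}$ and preserves $H_{\cyc}$, so $H_{\cyc}$ is the normal form of $H^{\op}$ as well. Statement (iii) is Proposition \ref{comod}. \par\smallskip

We next prove (ii). Tensor products were treated above. Let $(\cE,\cM,\cN)$ be a presentation of $H$. The category $\Fun_{\cE_K}(\cN_K,\cN_K)$ acts on $\Fun_{\cE_K}(\cN_K,\cM_K)\simeq\Vect_K$ from the right. This identifies it with the category of $\cC_K$-module endofunctors of $\Vect_K$, that is, with the category of $H_{\cyc}^*$-modules with its forgetful functor. Passing to adjoints turns this action into the left action on $\Fun_{\cE_K}(\cM_K,\cN_K)$. Hence $(\cE,\cN,\cM)$ is a presentation of $H^*$, up to reversing the product or the coproduct, and its form is $H_{\cyc}^*$. These reversals do not affect the normal form. So $(H^*)_{\cyc}=H_{\cyc}^*$. The Drinfeld double $D(H)$ is the product of its Hopf subalgebras $H^{*\,\cop}$ and $H$. By (i), $D(H)_{\cyc}$ contains $D(H_{\cyc})$, and they are equal by dimensions. \par\smallskip

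Finally, an $R$-matrix of $H$ defines a Hopf algebra map $H^{*\,\cop}\to H$. By (i) and (ii), it belongs to $H_{\cyc}\ot_KH_{\cyc}$. A twist for $H$ defines a module category over $\Rep(H)$ with one simple object. A split form of this module category gives a fiber functor on $\Rep(H_{\cyc})$ with values in $K$-vector spaces. As $H_{\cyc}$ is split, the underlying functor is isomorphic to the forgetful one. Its tensor structure is therefore a twist in $H_{\cyc}\ot_KH_{\cyc}$, gauge equivalent to the given one. This proves (iv).
\end{proof}

We close with two problems that our method does not answer.

\begin{questions}
Is every complex semisimple Hopf algebra defined over a cyclotomic field? In Theorem \ref{thA}, can $n$ be bounded in terms of the exponent of $H$ alone, as it can for a group algebra?
\end{questions}

\begin{thebibliography}{99}

\bibitem{CCM} G. Carnovale, J. Cuadra, and E. Masut, \emph{Non-existence of integral Hopf orders for twists of several simple groups of Lie type}. arXiv:2108.12324.

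\bibitem{CM1} J. Cuadra and E. Meir, \emph{On the existence of orders in semisimple Hopf algebras}. Trans. Amer. Math. Soc. \textbf{368} (2016). arXiv:1307.3269.

\bibitem{CM2} J. Cuadra and E. Meir, \emph{Orders of Nikshych's Hopf algebra}. J. Noncommut. Geom. \textbf{11} (2017). arXiv:1405.2977.

\bibitem{CM3} J. Cuadra and E. Meir, \emph{Non-existence of Hopf orders for a twist of the alternating and symmetric groups}. arXiv:1804.01121.

\bibitem{CM4} J. Cuadra and E. Meir, \emph{Existence of integral Hopf orders in twists of group algebras}. arXiv:2211.00097.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. I}. Wiley, 1981.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych, and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}. J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{On braided fusion categories I}. Selecta Math. \textbf{16} (2010), 1--119.

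\bibitem{EG1} P. Etingof and S. Gelaki, \emph{On the exponent of finite-dimensional Hopf algebras}. Math. Res. Lett. \textbf{6} (1999), 131--140.

\bibitem{EG2} P. Etingof and S. Gelaki, \emph{Descent and forms of tensor categories}. Int. Math. Res. Not. (2012). arXiv:1102.0657.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{Tensor categories}. Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{ENO1} P. Etingof, D. Nikshych, and V. Ostrik, \emph{On fusion categories}. Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem{ENO2} P. Etingof, D. Nikshych, and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}. Adv. Math. \textbf{226} (2011), 176--205.

\bibitem{ENO3} P. Etingof, D. Nikshych, and V. Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E. Meir. Quantum Topol. \textbf{1} (2010), 209--273.

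\bibitem{Ga} C. Galindo, \emph{Clifford theory for graded fusion categories}. Israel J. Math. \textbf{192} (2012), 841--867.

\bibitem{MM} E. Meir and E. Musicantov, \emph{Module categories over graded fusion categories}. J. Pure Appl. Algebra \textbf{216} (2012), 2449--2466.

\bibitem{MS} S. Morrison and N. Snyder, \emph{Non-cyclotomic fusion categories}. Trans. Amer. Math. Soc. \textbf{364} (2012), 4713--4733.

\bibitem{Na} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}. Internat. J. Math. \textbf{29} (2018). arXiv:1704.03523.

\bibitem{Ni} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}. Selecta Math. \textbf{14} (2008), 145--161.

\bibitem{TY} D. Tambara and S. Yamagami, \emph{Tensor categories with fusion rules of self-duality for finite abelian groups}. J. Algebra \textbf{209} (1998), 692--707.

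\bibitem{Va} C. Vafa, \emph{Toward classification of conformal theories}. Phys. Lett. B \textbf{206} (1988), 421--426.

\bibitem{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}. Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
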